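\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumitem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lemx}{Lemma}
\renewcommand{\thelemx}{\Alph{lemx}}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}

\newcommand\blfootnote[1]{%
  \begingroup
  \renewcommand\thefootnote{}\footnote{#1}%
  \addtocounter{footnote}{-1}%
  \endgroup
}

\title{Blow-up profiles of arbitrary mass for Liouville type equations with collapsing poles.}
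\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the shape of blow-up solutions of Liouville type equations at a point where Dirac poles of integer weight collapse, for every value of the blow-up mass. If the mass is $8\pi m$, the regular part of the solution equals $c-2\ln(|f|^2+|g|^2)+O(|x|)$, where $f/g$ is a rational function of degree $m$. The Dirichlet energy is given by the resultant of $f$ and $g$, and an inequality for their Wronskian characterizes the profiles that occur. The case $m=1$, with a bounded error, is due to Tarantello.

Every $m$ occurs already with two simple poles, although constant coefficients then allow only $m\le3$. With a bounded error, the description holds for coefficients with a logarithmic modulus of continuity, and no weaker modulus suffices. The proof rests on an approximate Liouville formula, which is valid also for poles of real weight.
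\end{abstract}

\section{Introduction}

\blfootnote{MSC: 35J61, 35J75, 35B44. Keywords: singular Liouville equations, collapsing poles, multiple bubbles, pointwise estimates, flat Hermitian metrics.}

Consider solutions of
\begin{equation}\label{eq_u}
-\Delta u_k=h_ke^{u_k}-4\pi\sum_{j=1}^s\alpha_j\delta_{p_{j,k}}
\end{equation}
that blow up at a point where the poles $p_{j,k}$ merge. Such sequences appear in degree counting for Toda systems \cite{LLWY} and in the study of constant mean curvature 1-immersions into hyperbolic 3-manifolds \cite{TT1,TT2}. Our aim is to describe them pointwise.

When there are no poles, Li \cite{Li} showed that a blow-up sequence with bounded boundary oscillation stays at bounded distance from one standard bubble. At a single pole of weight $\alpha$ the mass is $8\pi(1+\alpha)$ \cite{BT1}, and for integer $\alpha$ the solution may split into $\alpha+1$ bubbles \cite{BT2,KL}. That regime is studied in detail in \cite{WZ,DWZ}. When several poles merge, blow-up need not come with concentration \cite{LT}, and sharp estimates for two poles were obtained in \cite{LLTY}.

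For any number of integer poles, Tarantello \cite{Tar} proved that the mass lies in $8\pi\N$ (see also \cite{LLWY}) and that Li's estimate survives when the mass is $8\pi$. The description of multiple bubbles was left open there. In the setting of 1-immersions, Tarantello and Trapani carried the analysis to mass $16\pi$ in \cite{TT1}. In \cite{TT2} they stress how hard it would be to describe the profile in general, and they use a global argument instead.

\medskip

We work in the setting of \cite{Tar}, scaled to the unit disc $B_1\subset\C$. Let
\begin{equation}\label{poles}
P_k(x)=\prod_{j=1}^s(x-p_{j,k})^{\alpha_j},\qquad \alpha_j\in\N,\qquad p_{j,k}\to0,\qquad W_k=h_k|P_k|^2,
\end{equation}
where $p_{1,k},\dots,p_{s,k}$ are distinct, and put $\alpha=\sum_j\alpha_j$. The regular part $\xi_k=u_k-\ln|P_k|^2\in C^0(\overline B_1)$ is assumed to satisfy
\begin{gather}
-\Delta\xi_k=W_ke^{\xi_k}\ \text{ in }B_1,\qquad \int_{B_1}W_ke^{\xi_k}\le C,\qquad \osc_{\partial B_1}\xi_k\le C,\label{problem}\\
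\max_{\overline B_1}\xi_k\to+\infty,\qquad \max_{\overline B_1\setminus B_\delta}\xi_k\le C_\delta\quad\text{for all }\delta\in(0,1).\label{blowup}
\end{gather}
For the coefficient we assume, with some constant $\Lambda$, either the condition of \cite{Tar},
\begin{equation}\label{lip}
\Lambda^{-1}\le h_k\le\Lambda,\qquad|\nabla h_k|\le\Lambda,
\end{equation}
or the weaker condition
\begin{equation}\label{log}
\Lambda^{-1}\le h_k\le\Lambda,\qquad|h_k(x)-h_k(y)|\le\frac{\Lambda}{\ln(4/|x-y|)}.
\end{equation}
We pass to a subsequence along which $W_ke^{\xi_k}$ converges weakly as a measure. The \emph{blow-up mass} $\sigma$ is the mass of the limit at the origin.

By a \emph{profile of degree} $m\ge1$ we mean a sequence $(c_k,f_k,g_k)$, where $c_k\in\R$ and $f_k,g_k$ are complex polynomials without common zeroes such that
\begin{equation}\label{profile}
f_k\text{ is monic of degree }m,\qquad \deg g_k<m,\qquad f_k\to x^m,\qquad g_k\to0.
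\end{equation}
We write $\Res(f_k,g_k)=\prod_{f_k(a)=0}g_k(a)$ for the resultant, the zeroes being counted with multiplicity. Our results are collected in the following statement.

\begin{thm*}
Assume \eqref{poles}--\eqref{lip}. Along a subsequence, $\sigma=8\pi m$ with $m\in\N$, and there is a profile of degree $m$ with $c_k=\min_{\partial B_1}\xi_k+O(1)$ such that
\begin{align}
&\big|\xi_k(x)-c_k+2\ln\big(|f_k(x)|^2+|g_k(x)|^2\big)\big|\le C|x|\quad\text{in }B_1,\label{main_shape}\\
&\int_{B_{1/2}}|\nabla\xi_k|^2=-32\pi\ln|\Res(f_k,g_k)|+O(1),\label{main_energy}\\
&\Big|\sqrt8\,|f_k'g_k-f_kg_k'|-\big(e^{c_k}\hat h_k\big)^{1/2}|P_k|\Big|\le C\big(|f_k|^2+|g_k|^2\big)\quad\text{in }B_1.\label{main_wronskian}
\end{align}
Here $\hat h_k$ satisfies \eqref{lip} with some $\Lambda$, and $\hat h_k(0)=h_k(0)$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item Conversely, let a profile satisfy \eqref{main_wronskian} for some $\hat h_k$ as in \eqref{lip}. Then there are $h_k$ and $\xi_k$ that satisfy \eqref{problem}--\eqref{lip} and \eqref{main_shape}.
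\item For $P_k=x^2-\tau_k^2$, with any given $0<\tau_k\to0$, every $m\in\N$ occurs with suitable $h_k\to1$ in $C^1(\overline B_1)$.
\item If \eqref{lip} is replaced by \eqref{log}, then $\sigma=8\pi m$ and \eqref{main_energy} still hold, and so does \eqref{main_shape} with $C$ in place of $C|x|$. The last statement fails for every concave modulus of continuity that is not $O(1/|\ln t|)$ as $t\to0$.
\end{enumerate}
\end{thm*}

No assumption is made on the rates at which the poles collapse, and blow-up with and without concentration are both covered. For $m=1$, \eqref{main_wronskian} becomes the $\sup+\inf$ identity of \cite{Tar}, and we recover the pointwise estimate of that paper with a better error (Corollary \ref{cor_one}). The error $O(|x|)$ is optimal, because $(\xi_k,h_k)$ may be replaced by $(\xi_k+\operatorname{Re}x,\,h_ke^{-\operatorname{Re}x})$. The energy is taken on a smaller disc since \eqref{problem} does not control $\nabla\xi_k$ up to $\partial B_1$.

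One might expect a simpler answer: that $\xi_k$ stays at bounded distance from a solution of the frozen equation $-\Delta\xi=h_k(0)|P_k|^2e^{\xi}$. Part (ii) shows that this is false. Such an approximation forces $m\le\alpha+1$ (Proposition \ref{prop_frozen}), whereas under \eqref{lip} the mass admits no bound in terms of $\alpha$. The modulus in \eqref{log} is the one under which Chen and Lin proved their $\sup+\inf$ inequality for the equation without poles \cite{CL}; see also \cite{EL}.

The proof does not separate the bubbles from one another. It is classical that the Liouville equation with constant coefficient expresses the flatness of a connection on a rank two bundle. This structure, and the holomorphic invariants that come with it, have been used in the blow-up analysis of Toda systems, for instance in \cite{JLW} and, for constant coefficients, in \cite{Nie}. Our observation is that for variable $h$ one can write down a Hermitian metric whose curvature has size $|\nabla h|\,(We^\xi)^{1/2}$. The curvature is therefore bounded in $L^2$ however the solution concentrates. Donaldson's solution of the Dirichlet problem for flat metrics \cite{Don}, and the maximum principle familiar from the Hermitian--Einstein equation \cite{Sim}, then give an approximate Liouville formula (Theorem \ref{thm_liouville}).

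That formula also holds for real $\alpha_j>-1$. In that case it reduces the problem to constant curvature, but we do not obtain an explicit profile. We also point out that in (i) the coefficient $h_k$ is part of the construction. We do not decide which profiles occur for a coefficient prescribed in advance.

\section{An approximate Liouville formula: local analysis.}\label{sec_formula}

This section concerns a single function $\xi\in C^0(\overline B_1)$ that solves, in the sense of distributions,
\begin{equation}\label{single}
-\Delta\xi=V:=h\prod_{j=1}^s|x-p_j|^{2\alpha_j}e^{\xi}\quad\text{in }B_1.
\end{equation}
The points $p_j\in B_1$ are distinct and the $\alpha_j>-1$ are real. We assume
\begin{equation}\label{bounds}
\Lambda^{-1}\le h\le\Lambda,\qquad s+\sum_j|\alpha_j|\le\Lambda,\qquad\int_{B_1}V\le\Lambda,\qquad\osc_{\partial B_1}\xi\le\Lambda.
\end{equation}
Constants $C$ depend only on $\Lambda$. We write $\partial,\db$ for the complex derivatives, so that $\Delta=4\partial\db$. We shall use two known results.

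\begin{lemx}[\cite{BM}, Theorem 1]\label{lem_BM}
Let $D$ be a disc of radius $t$, and let $-\Delta w=\phi$ in $D$ with $w=0$ on $\partial D$. If $\|\phi\|_{L^1(D)}\le\pi$, then $\int_De^{2|w|}\le Ct^2$ with an absolute constant $C$.
\end{lemx}

By a \emph{metric} we mean a function $K$ whose values are positive definite Hermitian $2\times2$ matrices. It is \emph{flat} if $\db(K^{-1}\partial K)=0$.

\begin{thmx}[\cite{Don}, Theorem 1; see also \cite{Wu}]\label{thm_Don}
Let $\Omega\subset\C$ be a bounded domain with smooth boundary. Every smooth metric on $\partial\Omega$ extends to a metric in $C^0(\overline\Omega)\cap C^\infty(\Omega)$ that is flat in $\Omega$.
\end{thmx}

On a simply connected domain a flat metric $K_0$ has the form $G^*G$, with $G$ holomorphic and invertible. Indeed, solve $G'=GK_0^{-1}\partial K_0$ with $G=K_0^{1/2}$ at one point; then $(G^*)^{-1}K_0G^{-1}$ is constant. In particular $\ln\det K_0$ is harmonic.

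\medskip

We begin with three estimates for the density $V$. Put $u=\xi+\sum_j2\alpha_j\ln|x-p_j|$, so that $V=he^u$. By Green's representation formula and \eqref{bounds},
\[
|\nabla u(x)|\le C+C\int_{B_1}\frac{V(y)}{|x-y|}\,dy+\sum_j\frac{2|\alpha_j|}{|x-p_j|}\qquad\text{in }B_{9/10}.
\]
Hence
\begin{equation}\label{morrey}
\int_{B_t(y)}|\nabla u|\le Ct\qquad\text{whenever }B_t(y)\subset B_{9/10}.
\end{equation}

\begin{lemma}\label{lem_harnack}
If $D=B_{2t}(y)\subset B_{9/10}$ contains no pole and $\int_DV\le\pi$, then $\osc_{B_t(y)}u\le C$, and $V\le Ct^{-2}$ in $B_t(y)$.
\end{lemma}

\begin{proof}
Write $u=w+\phi$, where $w\ge0$ is the Green potential of $V$ in $D$ and $\phi$ is harmonic. We have $\int_D|\nabla w|\le Ct$, so \eqref{morrey} gives $|\nabla\phi|\le C/t$ in $D'=B_{3t/2}(y)$. Since $\int_De^\phi\le\int_De^u\le C$, it follows that $e^\phi\le Ct^{-2}$ in $D'$. Lemma \ref{lem_BM} now yields $\|V\|_{L^2(D')}\le C/t$. Thus, for $x\in B_t(y)$,
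\[
0\le w(x)\le\frac1{2\pi}\int_D\ln\frac{4t}{|x-z|}\,V(z)\,dz\le C,
\]
by the Cauchy--Schwarz inequality on $D'$ and the boundedness of the kernel on $D\setminus D'$. Both claims follow.
\end{proof}

The next lemma bounds the average length, in the metric $V|dx|^2$, of the rays issuing from a point. Its core is a radial form of the Bonnet--Myers argument.

\begin{lemma}\label{lem_length}
For every $x\in\overline B_{4/5}$ we have $\displaystyle\int_{B_1}\frac{\sqrt{V(y)}}{|x-y|}\,dy\le C$.
\end{lemma}

\begin{proof}
Let $A_i=\{y:2^{-i-1}\le|y-x|\le2^{-i}\}$. By the Cauchy--Schwarz inequality, the region $|y-x|\ge2^{-5}$ contributes at most $C$, and so does each single $A_i$.

Call $i\ge5$ bad if $A_{i-1}\cup A_i\cup A_{i+1}$ contains a pole or if the integral of $V$ over it exceeds $\pi$. There are at most $C$ bad indices. For any other $i$, Lemma \ref{lem_harnack} along a chain of discs gives $u(y)=\bar u(|y-x|)+O(1)$ in $A_i$, where $\bar u(t)$ is the mean of $u$ on $\partial B_t(x)$. Setting $w(\tau)=\bar u(e^\tau)+2\tau$, we are left to show that
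\[
\int_{-\infty}^{-5\ln2}e^{w/2}\,d\tau\le C.
\]
The numbers $\ln|p_j-x|$ cut the range of integration into at most $s+1$ open intervals. On each of them $-w''\ge e^w/\Lambda$, by Jensen's inequality. Let $I$ be a compact subinterval of one of these, and let $\tau_0$ be the maximum point of the strictly concave function $w$ on $I$. The quantity $(w')^2+2e^w/\Lambda$ is nonincreasing to the left of $\tau_0$ and nondecreasing to the right. So $(w')^2\ge2(e^{w(\tau_0)}-e^w)/\Lambda$ on $I$, and
\[
\int_Ie^{w/2}\,d\tau\le\sqrt{2\Lambda}\int_{-\infty}^{w(\tau_0)}\frac{e^{w/2}\,dw}{\sqrt{e^{w(\tau_0)}-e^w}}=\pi\sqrt{2\Lambda}.\qedhere
\]
\end{proof}

The following selection of concentration points is of the kind introduced in \cite{LS}.

\begin{lemma}\label{lem_select}
There is a set $Z\subset\overline B_{4/5}$ with at most $C$ points such that $0\in Z$ and $V(y)\le C\dist(y,Z)^{-2}$ for $y\in\overline B_{3/4}\setminus Z$.
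\end{lemma}

\begin{proof}
Let $Z_0$ consist of the origin and the poles in $\overline B_{4/5}$. Given $Z_{i-1}$, consider the discs $B_t(y)$ with
\[
y\in\overline B_{3/4},\qquad t\le\tfrac1{40},\qquad\dist(y,Z_{i-1})\ge2t,\qquad\int_{B_t(y)}V\ge\pi.
\]
If there are any, choose one of least radius, say $B_{t_i}(y_i)$, and put $Z_i=Z_{i-1}\cup\{y_i\}$. The radii $t_i$ are nondecreasing, so $|y_i-y_l|\ge2t_i\ge t_i+t_l$ for $l<i$. The chosen discs are therefore disjoint, and the process stops after at most $\Lambda/\pi$ steps with a set $Z$. For $y\in\overline B_{3/4}\setminus Z$, the disc of centre $y$ and radius $\min\{\frac12\dist(y,Z),\frac1{40}\}$ contains no pole and has mass less than $\pi$. Apply Lemma \ref{lem_harnack}.
\end{proof}

We now attach a metric to $\xi$. Write $\alpha_j=n_j+\gamma_j$ with $n_j\in\N\cup\{0\}$ and $\gamma_j\in(-1,0]$, and set
\[
P=\prod_j(x-p_j)^{n_j},\qquad\chi=\sum_j2\gamma_j\ln|x-p_j|,\qquad\mathcal P=\{p_j:\gamma_j\ne0\}.
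\]
Thus $V=h|P|^2e^{\chi+\xi}$. If all $\alpha_j$ are integers, then $\chi=0$ and $\mathcal P=\emptyset$. Let $\kappa$ be a positive Lipschitz function on $B_{4/5}$, to be chosen later. Using the Cauchy transform, solve $\db b=\kappa\bar Pe^{\chi+\xi}$ in $B_{4/5}$, and define
\begin{equation}\label{def_K}
T=\begin{pmatrix}e^{-\xi/4}&b\,e^{-\xi/4}\\0&e^{\chi/2+\xi/4}\end{pmatrix},\qquad K=T^*T,\qquad\theta=K^{-1}\partial K,\qquad F=T(\db\theta)T^{-1}.
\end{equation}
By elliptic regularity $\xi$, $b$ and $K$ belong to $W^{2,p}_{loc}(B_{4/5}\setminus\mathcal P)$ for all $p<\infty$. Clearly $K_{11}=e^{-\xi/2}$ and $\det K=e^\chi$. A direct computation, given in the Appendix, shows that $F$ is Hermitian and that
\begin{equation}\label{curvature}
\theta_{21}=\kappa P,\qquad F_{11}=-F_{22}=\Big(\frac18-\frac{\kappa^2}h\Big)V,\qquad F_{12}=(\partial\kappa)\,\bar Pe^{(\chi+\xi)/2}.
\end{equation}
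In particular, the operator norm of $F$ satisfies
\begin{equation}\label{F_bound}
|F|\le\Big|\frac18-\frac{\kappa^2}h\Big|\,V+|\nabla\kappa|\sqrt{V/h}.
\end{equation}

\begin{lemma}\label{lem_flat}
Let $\Omega\subset B_{3/4}$ be a smooth domain with $\overline\Omega\cap\mathcal P=\emptyset$, and put
\[
\Gamma=\frac2\pi\sup_{x\in\Omega}\int_\Omega\ln\frac2{|x-y|}\,|F(y)|\,dy.
\]
There is a flat metric $K_0$ in $\Omega$ with $\det K_0=e^\chi$ and $\frac14e^{-\Gamma}K_0\le K\le4e^\Gamma K_0$.
\end{lemma}

\begin{proof}
Choose a smooth metric on $\partial\Omega$ that has determinant $e^\chi$ and lies between $K/2$ and $2K$. Let $K_0$ be its extension from Theorem \ref{thm_Don}. Since $\ln\det K_0$ and $\chi$ are harmonic, $\det K_0=e^\chi$ in $\Omega$. The function $t=\tr(K_0^{-1}K)$ is at most $4$ on $\partial\Omega$.

Write $|v|_K^2=v^*Kv$ and $Dv=\partial v+\theta v$. For holomorphic $v$ with values in $\C^2$,
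\[
\partial|v|_K^2=v^*KDv,\qquad\partial\db|v|_K^2=|Dv|_K^2+(Tv)^*F(Tv).
\]
Locally $K_0=G^*G$, and $t=|v_1|_K^2+|v_2|_K^2$, where $v_1,v_2$ are the columns of $G^{-1}$. Therefore
\begin{equation}\label{bochner}
\partial\db t\ge\sum_i|Dv_i|_K^2-|F|\,t,\qquad|\partial t|^2\le t\sum_i|Dv_i|_K^2.
\end{equation}
It follows that $\Delta\ln t\ge-4|F|$. The Green function of $\Omega$ is at most $\frac1{2\pi}\ln\frac2{|x-y|}$, so the maximum principle gives $t\le4e^\Gamma$. The two eigenvalues of $K_0^{-1}K$ are positive with product $1$, and the lemma follows.
\end{proof}

\begin{thm}\label{thm_liouville}
Assume \eqref{single} and \eqref{bounds}, and let $h$ satisfy \eqref{log}. Then there are a holomorphic function $q$ and a bounded function $\Xi$ in $B_{3/4}$ such that
\begin{equation}\label{constant_curvature}
-\Delta\Xi=8|q|^2\prod_j|x-p_j|^{2\gamma_j}e^{\Xi}\qquad\text{and}\qquad|\xi-\Xi|\le C\qquad\text{in }B_{3/4}.
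\end{equation}
If all $\alpha_j$ are integers, then $\Xi=-2\ln|S|^2$ for a holomorphic map $S:B_{3/4}\to\C^2\setminus\{0\}$.
\end{thm}

\begin{proof}
Fix $\Omega$ as in Lemma \ref{lem_flat}. We first choose $\kappa$ so that $\Gamma\le C$. Take $\varepsilon\in(0,\frac1{20})$ with $V\le\varepsilon^{-2}$ in $\Omega$, and put
\[
d(y)=\max\{\varepsilon,\tfrac1{10}\dist(y,Z)\},\qquad y\in B_{4/5}.
\]
Then $d\le\frac1{10}$ and $|\nabla d|\le\frac1{10}$. By Lemmas \ref{lem_length} and \ref{lem_select}, the function $\phi=V+\sqrt V/d$ satisfies
\begin{equation}\label{phi}
\int_\Omega\phi\le C,\qquad\phi\le Cd^{-2}\ \text{ in }\Omega.
\end{equation}
Let $\eta\in C_c^\infty(B_1)$ be nonnegative with integral $1$, and define
\[
\tilde h(y)=\int h(y+d(y)\zeta)\,\eta(\zeta)\,d\zeta,\qquad\kappa=\sqrt{\tilde h/8}.
\]
The derivatives in $y$ and $t$ of the kernel $t^{-2}\eta((\cdot-y)/t)$ have integral zero and $L^1$ norm at most $C/t$. So \eqref{log} gives $|\tilde h-h|+d\,|\nabla\tilde h|\le C/\ln(4/d)$, and by \eqref{F_bound}
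\[
|F|\le\frac{C\phi}{\ln(4/d)}\quad\text{in }\Omega.
\]
Fix $x\in\Omega$. By \eqref{phi}, the points $y$ with $|x-y|\ge d(y)$ contribute at most $C\int_\Omega\phi\le C$ to $\Gamma$. At the remaining points $d(x)/2\le d(y)\le2d(x)$, so these contribute at most
\[
\frac C{d(x)^2\ln(4/d(x))}\int_{B_{2d(x)}(x)}\ln\frac2{|x-y|}\,dy\le C.
\]
Thus $\Gamma\le C$, independently of $\Omega$.

Let $K_0$ be given by Lemma \ref{lem_flat}, and put $\Xi=-2\ln(K_0)_{11}$ and $q=(K_0^{-1}\partial K_0)_{21}$. Then $q$ is holomorphic in $\Omega$, and $|\xi-\Xi|\le C$ because $K_{11}=e^{-\xi/2}$. Locally $K_0=G^*G$. The first column $S$ of $G$ satisfies $\Xi=-2\ln|S|^2$ and $\det(S,S')=q\det G$. Hence
\[
-\Delta\Xi=\frac{8|\det(S,S')|^2}{|S|^4}=8|q|^2e^{\chi+\Xi}\quad\text{in }\Omega.
\]
If all $\alpha_j$ are integers we take $\Omega=B_{3/4}$. Then $G$ is globally defined and the proof is complete.

In general, exhaust $B_{3/4}\setminus\mathcal P$ by smooth domains $\Omega_n$. The corresponding $\Xi_n$ are uniformly bounded. Testing their equation with cut-off functions shows that the $q_n$ are bounded in $L^2_{loc}$. By Montel's theorem and elliptic estimates, a subsequence of $(\Xi_n,q_n)$ converges locally uniformly to a pair $(\Xi,q)$ that satisfies \eqref{constant_curvature} off $\mathcal P$. Being bounded, $\Xi$ extends to a superharmonic function in $B_{3/4}$, and its Riesz measure is locally finite and has no atoms. So $|q|^2e^\chi$ is locally integrable. Since $\gamma_j\le0$, the singularities of $q$ are removable, and the equation holds in all of $B_{3/4}$.
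\end{proof}

\begin{remark}\label{rem_lip}
If $\ln h$ is Lipschitz, we may simply take $\kappa=\sqrt{h/8}$. Then $|F|\le|\nabla\ln h|\sqrt V$, and the Cauchy--Schwarz inequality bounds $\Gamma$ by an absolute constant times $\|\nabla\ln h\|_\infty\|V\|_{L^1}^{1/2}$. So in this case Theorem \ref{thm_liouville} needs no boundary condition, and its constant does not depend on the number or the weights of the poles.
\end{remark}

For integer weights and Lipschitz $h$ we can say more.

\begin{proposition}\label{prop_lip}
Assume \eqref{single} and \eqref{bounds}, with integer $\alpha_j$ and $|\nabla h|\le\Lambda$. In $B_{1/2}$ there are a holomorphic map $S$ into $\C^2$ and a metric $H$ such that
\[
\det H=1,\qquad C^{-1}I\le H\le CI,\qquad|\nabla H|\le C,
\]
and, with $\theta_H=H^{-1}\partial H$,
\begin{equation}\label{exact}
e^{-\xi/2}=S^*HS,\qquad|\det(S,S'+\theta_HS)|=\sqrt{h/8}\,|P|.
\end{equation}
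\end{proposition}

\begin{proof}
Take $\kappa=\sqrt{h/8}$ and $\Omega=B_{3/4}$. As in Remark \ref{rem_lip}, $|F|\le C\sqrt V$ and $\Gamma\le C$. Write $K_0=G^*G$, and put $S=Ge_1$ and $H=(G^*)^{-1}KG^{-1}$. Then $|\det G|=\det H=1$, and $C^{-1}I\le H\le CI$ by Lemma \ref{lem_flat}. Also $S^*HS=K_{11}$ and
\[
\theta=G^{-1}\theta_HG+G^{-1}G'.
\]
Thus $S'+\theta_HS=G\theta e_1$, and \eqref{exact} follows from $\theta_{21}=\kappa P$.

It remains to bound $\theta_H$. The matrix $X=TG^{-1}$ satisfies $X^*X=H$ and $\db\theta_H=X^{-1}FX$. So $|\db\theta_H|\le C\sqrt V$. In \eqref{bochner} we have $t=\tr H$ and $GDv_i=\theta_He_i$, which gives
\[
\partial\db\tr H\ge C^{-1}|\theta_H|^2-C\sqrt V.
\]
Testing with a cut-off function, we get $\|\theta_H\|_{L^2(B_{2/3})}\le C$. By Lemma \ref{lem_length}, the Cauchy transform
\[
\frac1\pi\int_{B_{2/3}}\frac{\db\theta_H(y)}{x-y}\,dy
\]
is bounded by $C$ in $B_{2/3}$. It differs from $\theta_H$ by a holomorphic matrix, which is then bounded in $L^2(B_{2/3})$ and hence in $L^\infty(B_{1/2})$. So $|\theta_H|\le C$ in $B_{1/2}$. Finally, $\partial H=H\theta_H$ and $\db H=(\partial H)^*$.
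\end{proof}

\section{Local estimates for arbitrary blow-up mass.}

We return to sequences and to integer weights. For a profile $(c_k,f_k,g_k)$ of degree $m$, write
\[
\f_k=\begin{pmatrix}f_k\\g_k\end{pmatrix},\qquad Q_k=f_k'g_k-f_kg_k',\qquad U_k=c_k-2\ln|\f_k|^2,\qquad V_k^0=-\Delta U_k=\frac{8|Q_k|^2}{|\f_k|^4}.
\]

\begin{lemma}\label{lem_profile}
For each $\delta>0$ we have $V_k^0\le o(1)|x|^{-4}$ in $\C\setminus B_\delta$, and $V_k^0\rightharpoonup8\pi m\delta_0$. Moreover,
\begin{gather}
\int_\C V_k^0\ln|\f_k|^2=16\pi\ln|\Res(f_k,g_k)|+8\pi m,\label{resultant}\\
\int_\C\frac{\sqrt{V_k^0(y)}}{|x-y|}\,dy\le12\sqrt2\,\pi m\qquad\text{for all }x\in\C.\label{spijker}
\end{gather}
\end{lemma}

\begin{proof}
The measure $V_k^0\,dx$ is the pull-back of $8(1+|w|^2)^{-2}dw$ under the map $w=f_k/g_k$, which has degree $m$. Its total mass is therefore $8\pi m$. For $|x|\ge\delta$, \eqref{profile} gives $|Q_k|\le o(1)|x|^{2m-2}$ and $|f_k|\ge|x|^m/2$ for large $k$. This proves the first two claims.

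For $w\in\C$, let $x_1,\dots,x_m$ be the zeroes of the monic polynomial $f_k-wg_k$. Then $|\f_k(x_i)|^2=(1+|w|^2)|g_k(x_i)|^2$. The product $\prod_ig_k(x_i)$ depends only on the values of $f_k-wg_k$ at the zeroes of $g_k$, so it equals $\Res(f_k,g_k)$ for every $w$. By the area formula, the integral in \eqref{resultant} is
\[
\int_\C\Big(m\ln(1+|w|^2)+2\ln|\Res(f_k,g_k)|\Big)\frac{8\,dw}{(1+|w|^2)^2},
\]
which has the stated value.

Estimate \eqref{spijker} is a crude form of Spijker's lemma (see \cite{WT}). Restrict $f_k/g_k$ to a straight line and regard it as a curve on the unit sphere of $\R^3$. Its speed is $(V_k^0/2)^{1/2}$. Each of its three coordinates is a real rational function of degree at most $2m$ with values in $[-1,1]$, so has total variation at most $4m$. The length of the curve is thus at most $12m$. Now integrate over the lines through $x$.
\end{proof}

\begin{thm}\label{thm_profile}
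Assume \eqref{poles}--\eqref{blowup} and \eqref{log}. Along a subsequence, $\sigma=8\pi m$ with $m\in\N$, and there is a profile of degree $m$ with $c_k=\min_{\partial B_1}\xi_k+O(1)$ such that
\begin{equation}\label{bounded_error}
|\xi_k-U_k|\le C\quad\text{in }B_1
\end{equation}
and \eqref{main_energy} holds. Under \eqref{lip}, the profile can be chosen so that \eqref{main_shape} and \eqref{main_wronskian} hold as well.
\end{thm}

\begin{proof}
Put $\ell_k=\min_{\partial B_1}\xi_k$ and $V_k=W_ke^{\xi_k}$. By \eqref{blowup}, $\ell_k\le C$ and $V_k$ is uniformly bounded outside each $B_\delta$. Green's representation formula and \eqref{problem} give
\begin{equation}\label{outside}
\xi_k\ge\ell_k\ \text{ in }B_1,\qquad\xi_k\le\ell_k+C_\delta\ \text{ in }B_1\setminus B_\delta,\qquad|\nabla\xi_k|\le C\ \text{ on }\partial B_{1/2}.
\end{equation}

\medskip
\underline{Step 1: the polynomials.} Let $S_k$ be given by Theorem \ref{thm_liouville}, or by Proposition \ref{prop_lip} if \eqref{lip} holds. The holomorphic map $Y_k=e^{\ell_k/4}S_k$ satisfies
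\begin{equation}\label{Y}
\xi_k=\ell_k-2\ln|Y_k|^2+O(1)\quad\text{in }B_{1/2}.
\end{equation}
By \eqref{outside}, a subsequence of $Y_k$ converges locally uniformly to a map $Y$ that has no zeroes in $B_{1/2}\setminus\{0\}$. Since $\max\xi_k-\ell_k\to+\infty$ and the maximum points tend to the origin, $Y(0)=0$. Let $m\ge1$ be the order of this zero. One component of $Y$, say $Y^1$, vanishes to order exactly $m$, and the other to order at least $m$.

Choose $\rho<1/6$ so that $Y^1\ne0$ in $\overline B_{3\rho}\setminus\{0\}$. For large $k$, the function $Y_k^1$ has exactly $m$ zeroes in $B_{3\rho}$, and they tend to the origin. Let $f_k$ be the monic polynomial with these zeroes. Division by $f_k$ gives
\[
Y_k^1=\varphi_kf_k,\qquad Y_k^2=\varrho_kf_k+g_k,\qquad\varrho_k(x)=\frac1{2\pi i}\oint_{|\zeta|=3\rho}\frac{Y_k^2(\zeta)\,d\zeta}{f_k(\zeta)(\zeta-x)},
\]
where $g_k$ is a polynomial of degree less than $m$. By the maximum principle, $\varphi_k$ and $1/\varphi_k$ are uniformly bounded in $B_{3\rho}$. Also $\varrho_k\to Y^2/x^m$ uniformly in $B_{2\rho}$, so $g_k\to0$. The polynomials $f_k$ and $g_k$ have no common zero because $Y_k$ never vanishes. We have obtained \eqref{profile} and
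\begin{equation}\label{M}
Y_k=M_k\f_k,\qquad M_k\text{ holomorphic},\qquad|M_k|+|M_k^{-1}|+|M_k'|\le C\ \text{ in }\overline B_\rho.
\end{equation}
With $c_k=\ell_k$, \eqref{Y} and \eqref{M} give \eqref{bounded_error} in $B_\rho$. In $B_1\setminus B_\rho$ it follows from \eqref{outside} and \eqref{profile}.

\medskip
\underline{Step 2: mass and energy.} This step applies to any profile that satisfies \eqref{bounded_error}. Note that such a profile has $c_k=\ell_k+O(1)$. By Lemma \ref{lem_profile} and \eqref{bounded_error}, the weak limit of $V_k$ differs from $8\pi m\delta_0$ by the Laplacian of a bounded function. A measure of that kind has no atoms, so $\sigma=8\pi m$.

The functions $\xi_k-c_k$ and $U_k-c_k$ are bounded, together with their gradients, on $\partial B_{1/2}$. Using Green's identities, \eqref{bounded_error} and the bounds on the masses, we find
\begin{align*}
\int_{B_{1/2}}|\nabla\xi_k|^2&=\int_{B_{1/2}}(\xi_k-c_k)V_k+O(1)=\int_{B_{1/2}}(U_k-c_k)V_k+O(1)\\
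&=\int_{B_{1/2}}(\xi_k-c_k)V_k^0+O(1)=\int_{B_{1/2}}(U_k-c_k)V_k^0+O(1).
\end{align*}
By the decay of $V_k^0$, the last integral may be extended to $\C$. Then \eqref{resultant} gives \eqref{main_energy}.

\medskip
\underline{Step 3: Lipschitz coefficients.} Assume \eqref{lip}, and let $H_k$ be as in Proposition \ref{prop_lip}. Factor
\[
(M_k^*H_kM_k)(0)=\mu_k^2L_k^*L_k,\qquad L_k=\begin{pmatrix}1&t_k\\0&t_k'\end{pmatrix},\qquad\mu_k,\,t_k'>0.
\]
The numbers $\mu_k^{\pm1}$ and the matrices $L_k^{\pm1}$ are bounded. Replace $\f_k$ by $L_k\f_k$ and $M_k$ by $M_kL_k^{-1}$. This preserves \eqref{profile} and \eqref{M}, and now $(M_k^*H_kM_k)(0)=\mu_k^2I$. In particular $|\det M_k(0)|=\mu_k^2$.

Put $c_k=\ell_k-4\ln\mu_k$. The metric $\mu_k^{-2}M_k^*H_kM_k$ is uniformly Lipschitz and uniformly positive in $B_\rho$, and it equals $I$ at the origin. So the first identity in \eqref{exact} gives
\[
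e^{-(\xi_k-c_k)/2}=\mu_k^{-2}\,\f_k^*M_k^*H_kM_k\f_k=|\f_k|^2e^{O(|x|)}\quad\text{in }B_\rho.
\]
This is \eqref{main_shape} in $B_\rho$. Outside $B_\rho$ it reduces to \eqref{bounded_error}.

Next insert $S_k=e^{-\ell_k/4}M_k\f_k$ into the second identity in \eqref{exact}. The matrix $\Theta_k=M_k^{-1}M_k'+M_k^{-1}\theta_{H_k}M_k$ is bounded in $B_\rho$, and
\[
\sqrt8\,\big|\det(\f_k,\f_k'+\Theta_k\f_k)\big|=\frac{e^{\ell_k/2}\sqrt{h_k}\,|P_k|}{|\det M_k|}=\big(e^{c_k}\hat h_k\big)^{1/2}|P_k|,\qquad\hat h_k=h_k\Big|\frac{\det M_k(0)}{\det M_k}\Big|^2.
\]
The determinant on the left is $-Q_k+O(|\f_k|^2)$, which proves \eqref{main_wronskian} in $B_\rho$. For $|x|>\rho$ set $\hat h_k(x)=\hat h_k(\rho x/|x|)$. There the left side of \eqref{main_wronskian} is bounded and $|\f_k|$ is bounded away from zero, so the inequality holds in all of $B_1$.
\end{proof}

For the least mass we recover the estimates of \cite{Tar}, with the error $O(1)$ in the pointwise estimate improved to $O(|x|)$.

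\begin{corollary}\label{cor_one}
Assume \eqref{poles}--\eqref{lip}, $\sigma=8\pi$ and $\xi_k(0)=\max\xi_k$. Then, along a subsequence, $W_k(0)>0$ and
\begin{gather*}
\xi_k(x)=\ln\frac{e^{\xi_k(0)}}{\big(1+\frac18W_k(0)e^{\xi_k(0)}|x|^2\big)^2}+O(|x|)\quad\text{in }B_1,\\
\xi_k(0)+\min_{\partial B_1}\xi_k+2\ln W_k(0)=O(1),\qquad\int_{B_{1/2}}|\nabla\xi_k|^2=16\pi\big(\xi_k(0)+\ln W_k(0)\big)+O(1).
\end{gather*}
\end{corollary}

\begin{proof}
Here $f_k=x-a_k$ and $g_k=\lambda_k\ne0$, with $a_k,\lambda_k\to0$. From $\xi_k(a_k)\le\xi_k(0)$ and \eqref{main_shape} we get $\ln(1+|a_k/\lambda_k|^2)\le C|a_k|$, so $|a_k|\le C|\lambda_k|^2$. At $x=0$, \eqref{main_shape} and \eqref{main_wronskian} become
\[
e^{\xi_k(0)}=e^{c_k}|\lambda_k|^{-4}\big(1+O(|\lambda_k|^2)\big),\qquad W_k(0)e^{c_k}=8|\lambda_k|^2\big(1+O(|\lambda_k|)\big).
\]
Together with \eqref{main_energy}, these give $W_k(0)>0$ and the last two formulas.

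The Hessian of $\ln(|x|^2+|\lambda_k|^2)$ is $O(|\lambda_k|^{-2})$. A translation by $a_k$ therefore changes its gradient by $O(1)$, and
\[
\xi_k(x)=\xi_k(0)-2\ln(1+|x/\lambda_k|^2)+O(|x|).
\]
Finally, $\frac18W_k(0)e^{\xi_k(0)}=|\lambda_k|^{-2}(1+O(|\lambda_k|))$. Replacing $|\lambda_k|^{-2}$ by this quantity costs $O\big(|\lambda_k||x|^2/(|\lambda_k|^2+|x|^2)\big)=O(|x|)$.
\end{proof}

\section{Existence of the profiles and sharpness of the estimates.}

We first show that \eqref{main_wronskian} is the only restriction on a profile.

\begin{thm}\label{thm_converse}
Let $P_k$ be as in \eqref{poles}, and let $\hat h_k$ satisfy \eqref{lip}. Let $(c_k,f_k,g_k)$ be a profile of degree $m$ that satisfies \eqref{main_wronskian} with a bounded sequence $\varepsilon_k$ in place of $C$. Then there are $\psi_k\in C^1(\overline B_1)$, with $\psi_k(0)=0$ and $|\nabla\psi_k|\le C\varepsilon_k$, such that
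\[
\xi_k=U_k+\psi_k,\qquad h_k=\hat h_ke^{-\psi_k}
\]
satisfy \eqref{problem}--\eqref{lip} and \eqref{main_shape}, and $\sigma=8\pi m$.
\end{thm}

\begin{proof}
Put $\hat V_k=\hat h_k|P_k|^2e^{U_k}$. Dividing \eqref{main_wronskian} by $|\f_k|^2$, we get $|\hat V_k^{1/2}-(V_k^0)^{1/2}|\le\varepsilon_k$. Hence
\begin{equation}\label{difference}
|\hat V_k-V_k^0|\le C\varepsilon_k\Big(1+\sqrt{V_k^0}\Big)\quad\text{in }B_1.
\end{equation}
Define
\[
\psi_k(x)=\frac1{2\pi}\int_{B_1}\ln\frac{|y|}{|x-y|}\,(\hat V_k-V_k^0)(y)\,dy.
\]
For each $k$ the density is bounded, so $\psi_k\in C^1(\overline B_1)$. By \eqref{difference} and \eqref{spijker}, $|\nabla\psi_k|\le C\varepsilon_k$. Moreover,
\[
-\Delta\xi_k=\hat V_k=h_k|P_k|^2e^{\xi_k}.
\]
By \eqref{difference}, $\int_{B_\delta}|\hat V_k-V_k^0|\le C\delta$ for $\delta\le1$. So the total mass is bounded and $\sigma=8\pi m$. Since $W_k$ is bounded, this forces $\max\xi_k\to+\infty$. Evaluating \eqref{main_wronskian} at $|x|=1/2$ shows that $c_k\le C$. The remaining conditions in \eqref{problem} and \eqref{blowup} then follow from \eqref{profile}.
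\end{proof}

In the next construction, for $m\ge4$, each pole carries a bubble of mass $16\pi$, and $m-4$ standard bubbles lie between the poles. Their positions come from Stieltjes' electrostatic description of the zeroes of Jacobi polynomials \cite{Sz}.

\begin{thm}\label{thm_every}
Let $0<\tau_k\to0$ and $P_k=x^2-\tau_k^2$. For every $m\in\N$ there are $h_k\to1$ in $C^1(\overline B_1)$ and $\xi_k$ that satisfy \eqref{problem}--\eqref{lip} with $\sigma=8\pi m$.
\end{thm}

\begin{proof}
Let $P_0(w)=w^2-1$. For $l\ge0$, let $J_l$ be the monic Gegenbauer polynomial of degree $l$ that solves
\[
(1-w^2)J''-6wJ'+l(l+5)J=0.
\]
It is proportional to the second derivative of the Legendre polynomial of degree $l+2$, so its zeroes are simple and lie in $(-1,1)$. Define a monic polynomial of degree $m$ by
\[
f_0=w,\qquad f_0=(w-1)^2,\qquad f_0=w^3-3w,\qquad f_0=(w^2-1)^2J_{m-4},
\]
for $m=1$, $m=2$, $m=3$ and $m\ge4$ respectively. Each zero of $f_0$ is either a double zero at $\pm1$ or a simple zero different from $\pm1$. At the former, $P_0/f_0^2$ has a triple pole. At the latter it has a double pole, and we claim that the residue vanishes.

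For $m=1$ this is clear, and for $m=2$ there are no simple zeroes. For $m=3$ we have $P_0/f_0^2=-\frac13(1/f_0)'$. For $m\ge4$ we have $P_0/f_0^2=(w^2-1)^{-3}J^{-2}$ with $J=J_{m-4}$. Its residue at a zero $a$ of $J$ is a multiple of
\[
\frac{6a}{1-a^2}-\frac{J''(a)}{J'(a)},
\]
which is zero by the differential equation.

Partial fractions now give
\[
\frac{P_0}{f_0^2}=\Big(\frac{g_0}{f_0}\Big)'+E.
\]
Here $\deg g_0<m$, the polynomial $g_0$ is coprime to $f_0$, and $E$ is the sum of a constant and of simple poles at the double zeroes of $f_0$. Thus $f_0g_0'-f_0'g_0=P_0-Ef_0^2$. With $\lambda_k=\tau_k^4$, set
\[
f_k(x)=\tau_k^mf_0(x/\tau_k),\qquad g_k(x)=\lambda_k\tau_k^mg_0(x/\tau_k),\qquad e^{c_k/2}=\sqrt8\,\lambda_k\tau_k^{2m-3},\qquad\hat h_k=1.
\]
This is a profile of degree $m$. In the variable $w=x/\tau_k$,
\[
\frac{\big|\sqrt8|Q_k|-e^{c_k/2}|P_k|\big|}{|\f_k|^2}\le\frac{\sqrt8\,\lambda_k}{\tau_k}\cdot\frac{|E|\,|f_0|^2}{|f_0|^2+\lambda_k^2|g_0|^2}.
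\]
Away from the double zeroes of $f_0$, the last fraction is bounded. At small distance $t$ from a double zero, it is at most $Ct^3/(t^4+\lambda_k^2)\le C\lambda_k^{-1/2}$. So \eqref{main_wronskian} holds with $\varepsilon_k=C\lambda_k^{1/2}/\tau_k=C\tau_k\to0$, and Theorem \ref{thm_converse} applies.
\end{proof}

By the following proposition, when $m\ge4$ these solutions cannot be approximated by solutions with a constant coefficient and the same poles.

\begin{proposition}\label{prop_frozen}
Let $\xi_k$ be as in Theorem \ref{thm_profile}, with $\sigma=8\pi m$. Suppose that in a fixed disc $B_\rho$ there are solutions of $-\Delta\Xi_k=|P_k|^2e^{\Xi_k}$ with $|\xi_k-\Xi_k|\le C$. Then $m\le\alpha+1$. In particular this bound holds when each $h_k$ is constant.
\end{proposition}

\begin{proof}
Carry out the construction \eqref{def_K} for $\Xi_k$ in a smaller disc, with $h=1$ and $\kappa=8^{-1/2}$. By \eqref{curvature} the metric $K$ is flat. This gives the classical Liouville formula: $\Xi_k=-2\ln|S_k|^2$, where $S_k$ is holomorphic and $\det(S_k,S_k')$ is a nonzero constant multiple of $P_k$.

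By \eqref{bounded_error}, a subsequence of $e^{c_k/4}S_k$ converges to a map whose norm is comparable to $|x|^m$. So one component $\varphi_k$ of $e^{c_k/4}S_k$ converges to a function $\varphi$ with a zero of order exactly $m$ at the origin. Fix a small $r>0$ such that $\varphi\ne0$ on $\partial B_r$. A suitable linear combination $\psi_k$ of the two components satisfies
\[
\varphi_k\psi_k'-\varphi_k'\psi_k=P_k,\qquad\psi_k(r)=0.
\]
Integrating $(\psi_k/\varphi_k)'=P_k/\varphi_k^2$ along $\partial B_r$, we see that $\psi_k$ is uniformly bounded on $\partial B_r$, and hence in $B_r$. A limit $\psi$ of $\psi_k$ satisfies $\varphi\psi'-\varphi'\psi=x^\alpha$. The left side vanishes at the origin to order at least $m-1$, so $m-1\le\alpha$.
\end{proof}

Finally we show that \eqref{log} cannot be weakened, even at the least mass.

\begin{thm}\label{thm_modulus}
Let $\omega$ be a continuous, nondecreasing, concave function on $[0,\infty)$ with
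\[
\omega(0)=0,\qquad\limsup_{t\to0^+}\omega(t)\ln(1/t)=+\infty.
\]
There are $P_k=x^2-\tau_k^2$, $h_k$ and $\xi_k$ that satisfy \eqref{poles}--\eqref{blowup} with $\sigma=8\pi$, such that $h_k\to1$ uniformly and $|h_k(x)-h_k(y)|\le C\omega(|x-y|)$, but no subsequence satisfies \eqref{bounded_error} for any profile.
\end{thm}

\begin{proof}
For $\beta\in[1,2]$, the function
\[
v_\beta(y)=\ln\frac{8\beta^2|y|^{2\beta-2}}{(1+|y|^{2\beta})^2}
\]
solves $-\Delta v_\beta=e^{v_\beta}$ for $y\ne0$. Let $\eta\in C_c^\infty(B_2)$ equal $1$ on $B_1$, and put $\tilde v_\beta=\eta v_1+(1-\eta)v_\beta$. Then $-\Delta\tilde v_\beta=h^\beta e^{\tilde v_\beta}$ in $\C$, where $h^\beta=1$ outside $B_2\setminus B_1$ and $\|h^\beta-1\|_{C^1}\le C(\beta-1)$. Also $\tilde v_\beta=-2(1+\beta)\ln(1+|y|)+O(1)$, and the total mass is $4\pi(1+\beta)$.

Choose $\lambda_k\to0$ such that $\varepsilon_k=\omega(\lambda_k)$ satisfies $\varepsilon_k\ln(1/\lambda_k)\to+\infty$. With $\beta_k=1+\varepsilon_k$, set
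\[
\xi_k^0(x)=\tilde v_{\beta_k}(x/\lambda_k)-2\ln\lambda_k,\qquad h_k^0(x)=h^{\beta_k}(x/\lambda_k).
\]
By concavity and monotonicity,
\[
|h_k^0(x)-h_k^0(y)|\le C\varepsilon_k\min\{1,|x-y|/\lambda_k\}\le C\omega(|x-y|).
\]
To insert the poles, take $\tau_k=\lambda_k^{1/8}$ and $\phi_k=\big(|1-x^2/\tau_k^2|^2-1\big)h_k^0e^{\xi_k^0}$ in $B_1$. Since $e^{\xi_k^0}\le C\lambda_k^2(\lambda_k+|x|)^{-4}$, we have
\[
|\phi_k|\le C\tau_k^{-4}\lambda_k^2(\lambda_k+|x|)^{-2},\qquad\|\phi_k\|_{L^3(B_1)}\le C\lambda_k^{1/6}.
\]
So the solution of $-\Delta\psi_k=\phi_k$ in $B_1$ with zero boundary values tends to $0$ in $C^1(\overline B_1)$. The functions
\[
\xi_k=\xi_k^0+\psi_k-4\ln\tau_k,\qquad h_k=h_k^0e^{-\psi_k}
\]
solve $-\Delta\xi_k=h_k|P_k|^2e^{\xi_k}$, with $\sigma=8\pi$ and bounded boundary oscillation. We have $\xi_k(0)\to+\infty$, while $e^{\xi_k}\le C_\delta\lambda_k^{3/2}$ outside $B_\delta$. The coefficient $h_k$ has the required modulus because $\omega(t)\ge t\,\omega(2)/2$ on $[0,2]$. For some constants $c_k'$,
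\[
\xi_k=c_k'-(4+2\varepsilon_k)\ln(\lambda_k+|x|)+O(1)\quad\text{in }B_1.
\]

Suppose that \eqref{bounded_error} holds along a subsequence. By Step 2 in the proof of Theorem \ref{thm_profile}, the profile has degree $1$, say $f_k=x-a_k$ and $g_k=b_k$. Comparing the two expressions for $\xi_k$ at $|x|=1/2$ gives $c_k=c_k'+O(1)$. So $|x-a_k|+|b_k|$ is uniformly comparable to $(\lambda_k+|x|)^{1+\varepsilon_k/2}$ in $B_1$. At $x=0$ this gives $|a_k|+|b_k|\le C\lambda_k$. At $|x|=\lambda_k^{1/2}$ it then gives $\lambda_k^{\varepsilon_k/4}\ge1/C$, which contradicts $\varepsilon_k\ln(1/\lambda_k)\to+\infty$.
\end{proof}

Theorems \ref{thm_profile}, \ref{thm_converse}, \ref{thm_every} and \ref{thm_modulus} together prove the theorem stated in the Introduction.

\section{Appendix: The proof of \eqref{curvature}.}

From \eqref{def_K} and the equation for $b$,
\[
N:=(\db T)T^{-1}=\begin{pmatrix}\nu_1&\beta\\0&\nu_2\end{pmatrix},
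\]
where
\[
\nu_1=-\tfrac14\db\xi,\qquad\nu_2=\db\big(\tfrac12\chi+\tfrac14\xi\big),\qquad\beta=e^{-(\chi+\xi)/2}\,\db b=\kappa\bar Pe^{(\chi+\xi)/2}.
\]
Since $\partial(T^*)=T^*N^*$, we have
\[
\theta=T^{-1}N^*T+T^{-1}\partial T.
\]
The second term is upper triangular, so $\theta_{21}=T_{22}^{-1}\bar\beta\,T_{11}=\kappa P$.

Next, $T\,\db(T^{-1}\partial T)\,T^{-1}=\partial N$ and $T\,\db(T^{-1}N^*T)\,T^{-1}=\db N^*+N^*N-NN^*$. Therefore
\[
F=\partial N+\db N^*+N^*N-NN^*,
\]
which is Hermitian. We use $|\beta|^2=\kappa^2V/h$, $\partial\db\xi=-V/4$, $\partial\db\chi=0$ off $\mathcal P$, and $\partial\bar P=0$. The entries of $F$ are then
\begin{align*}
F_{11}&=-\tfrac12\partial\db\xi-|\beta|^2=\Big(\frac18-\frac{\kappa^2}h\Big)V,\\
F_{22}&=\tfrac12\partial\db\xi+|\beta|^2=-F_{11},\\
F_{12}&=\partial\beta+(\bar\nu_1-\bar\nu_2)\beta=\partial\beta-\tfrac12\beta\,\partial(\chi+\xi)=(\partial\kappa)\,\bar Pe^{(\chi+\xi)/2}.
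\end{align*}
This is \eqref{curvature}.\qed

\end{document}
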